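\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Small-spin resummation of twist-two anomalous dimensions to all orders in scalar and Yukawa theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perturbative anomalous dimensions of twist-two operators have poles at zero spin. These are attributed to the crossing of a Regge trajectory with its shadow and should cancel in a quadratic combination. So far the cancellation has been checked only at low loop orders. We prove it to all orders of the $\epsilon$ expansion in the $O(N)$-symmetric $\varphi^4$ model and, for even spins, in the Gross-Neveu-Yukawa model. We also show that the resummed trajectories pass through the operators $\varphi^2$ and $\sigma^2$. For odd spins in the Yukawa model, the pole that survives at $\ell$ loops has order at most $\lfloor\ell/2\rfloor$. The resummation formula proposed for the Gross-Neveu model follows to all orders in $1/N$, in generic dimension. The main tool is a high-energy bound for two-particle-irreducible graphs of arbitrary topology.
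\end{abstract}

\section{Introduction}

This paper concerns the twist-two operators
\begin{equation}
\mathcal O^q=\bar q\gamma_{(\mu_1}\partial_{\mu_2}\ldots\partial_{\mu_s)}q-\text{traces},\qquad
\mathcal O^\sigma=\sigma\partial_{\mu_1}\ldots\partial_{\mu_s}\sigma-\text{traces}
\end{equation}
of the Gross-Neveu-Yukawa (GNY) model with $N$ quark flavors,
\begin{equation}
S=\int d^dx\Big(\bar q\slashed\partial q+\frac12(\partial\sigma)^2+g\sigma\bar qq+\frac{\lambda}{4!}\sigma^4\Big),\qquad d=2\mu=4-2\epsilon .
\end{equation}
The quark operator can be a flavor singlet or non-singlet, and for even spin $s$ the singlet mixes with $\mathcal O^\sigma$. We also treat the $O(N)$-symmetric $\varphi^4$ model. Its twist-two operators are singlet or symmetric traceless for even $s$, and antisymmetric for odd $s$. At the IR-stable critical point the scaling dimensions are
\begin{equation}
\Delta(s)=d-2+s+\gamma(s),\qquad \gamma(s)=\epsilon\gamma^{(1)}(s)+\epsilon^2\gamma^{(2)}(s)+\ldots
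\end{equation}

Continued from even or from odd spins, the functions $\gamma^{(\ell)}(s)$ have poles of growing order at $s=0$. In QCD the strongest such poles are summed by the double-logarithmic equation~\cite{DL}, and Velizhanin found empirically how to extend it to the weaker ones~\cite{Vel}. Caron-Huot et al.~\cite{CH} interpreted the poles in the Wilson-Fisher theory as a crossing of the leading trajectory with its shadow. They found $\varphi^2$ on the resummed curve, as also observed in~\cite{AHL}. Manashov, Moch and Shumilov~\cite{MMS1,MMS2} tested this picture at four loops in the $O(N)$ model and at two loops in the GNY model. They also proposed a version of it for the Gross-Neveu (GN) model in the $1/N$ expansion. Chakraborty and Shumilov have since taken the GNY analysis to three loops~\cite{CS}, and the predicted poles have served as input for reconstructing the five-loop $\varphi^4$ result~\cite{five}.

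Beyond the computed orders, these predictions assume that nothing other than the twist-two trajectories and their shadows is singular at $s=0$. This is not automatic. The cancellation fails in non-planar QCD~\cite{Vel}, and for one spin parity in cubic models~\cite{MMS1}.

Here we derive the cancellation from the Feynman graphs, to all orders, using the Bethe-Salpeter equation. Low-order kernels were applied to conformal Regge trajectories in~\cite{CH,LSD}. Bros and Viano showed how an assumed high-energy bound on the kernel gives analyticity in spin~\cite{BV}. The absence of mass singularities in two-particle-irreducible kernels is a basic idea of collinear factorization~\cite{EGMPR}. The new step is a bound on the kernel which covers non-planar graphs with fermion numerators and reaches past $s=0$.

\section{Singularities at zero spin}

Put $\nu=\Delta-\mu$, so that the shadow transformation is $\nu\to-\nu$. The quadratic combination of~\cite{Vel,CH,MMS1} is
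\begin{equation}\label{dm}
\delta m^2(s)=\nu^2(s)-(s-\epsilon)^2=2\gamma(s)\Big(s-\epsilon+\frac12\gamma(s)\Big).
\end{equation}
We call a formal series \emph{regular} at a point if each of its coefficients is holomorphic there. If $\delta m^2$ is regular at $s=0$, all poles of $\gamma$ at this point are summed by
\begin{equation}\label{resum}
\gamma(s)=\epsilon-s+\sqrt{(s-\epsilon)^2+\delta m^2(s)} .
\end{equation}
In the GN model the singlet dimensions are written as $d-2+s+\gamma_q(s)$ and $2+s+\gamma_\sigma(s)$, and $\Delta_{\sigma^2}=2+\gamma_{\sigma^2}$. The combinations proposed in~\cite{MMS1,MMS2} are
\begin{equation}\label{omega}
\omega_1=\frac12(\gamma_q-\gamma_\sigma),\qquad \omega_2=s(\gamma_q+\gamma_\sigma)+\gamma_q\gamma_\sigma .
\end{equation}

We establish the following statements to all orders.
\begin{itemize}
\item[(A)] In the $\varphi^4$ model, $\delta m^2$ is regular at $s=0$ in all three channels. In the singlet and symmetric channels $\nu^2(0)=(\Delta_{\varphi^2}-\mu)^2$, where $\varphi^2$ denotes the bilinear without derivatives in that channel.
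\item[(B)] In the GNY model at even spin, $\delta m^2$ is regular at $s=0$ for the non-singlet and for both singlet trajectories. One singlet trajectory has $\nu^2(0)=(\Delta_{\sigma^2}-\mu)^2$.
\item[(C)] In the GNY model at odd spin, the $\epsilon^\ell$ term of $\delta m^2$ has a pole of order at most $\lfloor\ell/2\rfloor$ at $s=0$.
\item[(D)] In the $1/N$ expansion of the GN model, for $2<d<4$ outside a countable set, $\omega_1$ and $\omega_2$ are regular at $s=0$ and
\begin{equation}\label{sumrule}
\omega_2(0)=\gamma_{\sigma^2}\big(\gamma_{\sigma^2}+2\omega_1(0)\big).
\end{equation}
\end{itemize}

We use the standard results of Euclidean perturbation theory: renormalization, power counting~\cite{W}, the operator product expansion and conformal invariance at the critical point. Traces of an odd number of $\gamma$ matrices vanish. For (D) we also use the critical equivalence of the GN and GNY models~\cite{ZJ}.

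Two results from analysis are needed. The first is Carlson's theorem: a function that is holomorphic and polynomially bounded in a right half-plane is fixed by its values at large even, or large odd, integers. The second is the \emph{resolution theorem}~\cite{ABG}. After resolution of singularities, an integral of complex powers of polynomials over a region defined by polynomial inequalities is a finite sum of integrals of $\prod_it_i^{\ell_i}$ against smooth functions of compact support. The $\ell_i$ are affine in the original exponents. The integral therefore continues meromorphically, with poles on the hyperplanes $\ell_i=-1,-2,\ldots$ This is also how analytically regularized graphs~\cite{Speer} are defined below.

\section{Bethe-Salpeter kernel}\label{sec:kernel}

We work in the GNY model. Dropping the quarks and inserting $O(N)$ factors gives the $\varphi^4$ model.

\subsection{Characteristic equation}

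Let $F(p)$ be the amputated vertex of a multiplicatively renormalizable operator of spin $s\ge2$, inserted at zero momentum. It satisfies
\begin{equation}\label{BS}
F(p)=F_0(p)+\int d^dk\,K(p,k)\,(GF)(k).
\end{equation}
Here $F_0$ is proportional to the tree vertex and $G$ is the pair of full propagators. The kernel $K$ consists of the graphs in which the two $p$ legs cannot be separated from the two $k$ legs by cutting one or two lines.

The scalar component of $F$ is proportional to a spherical harmonic $Y(\hat p)$ of degree $s$. The quark component is $\slashed V$, where $V$ is a combination of $L=\hat p\,Y$ and $T=\nabla Y/s$, and $\nabla$ is the gradient on the unit sphere. We absorb constant factors into $K$. In the basis $(\sigma,L,T)$, $G$ then acts by powers of $|k|$ times $\Pi=\diag(1,1,-1)$. We also need the vector harmonics of orbital momentum $s\mp1$,
\begin{equation}
V_-=L+T,\qquad V_+=(s+d-2)L-sT .
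\end{equation}
This change of basis is invertible at $s=0$. The tree vertex has no $V_+$ component.

At the critical point the scalar and quark components of $F$ scale as $|p|^{s-2a_\sigma}$ and $|p|^{s-1-2a_q}$, where
\begin{equation}
2a_i=s-\nu+\rho_i,\quad 2b_i=s+\nu+\rho_i,\qquad \rho_\sigma=2\Delta_\sigma-\mu,\quad \rho_q=2\Delta_q-1-\mu .
\end{equation}
Here $\Delta_{\sigma,q}$ are the field dimensions, so $\rho_i=O(\epsilon)$. On such powers $K$ acts as a matrix $\mathcal K(\nu,s)$. In the basis $(\sigma,V_-,V_+)$ define
\begin{equation}
D_a=\diag(a_\sigma,a_q,1),\qquad D_b=\diag(b_\sigma,b_q,1),\qquad R=D_a\mathcal KD_b .
\end{equation}
We realize the factors $a_\sigma$ and $a_q$ in $R$ graph by graph, as the operators $\frac12(s-p\cdot\partial_p)$ and $\frac12(s-1-p\cdot\partial_p)$. They annihilate $F_0$ and the overall divergence of~\eqref{BS}. Hence $D_b^{-1}\Pi F$ is a null vector of $D_a\Pi D_b-R$, and the twist-two dimensions solve
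\begin{equation}\label{chi}
\chi(\nu,s)\equiv\det(D_a\Pi D_b-R)=0,\qquad R=O(\epsilon).
\end{equation}
In the non-singlet and odd-spin sectors of the GNY model the $\sigma$ row and column are absent. The rest of this section determines the behavior of $\chi$ at $\nu=s=0$.

\subsection{Skeleton graphs}

We expand $K$ in skeleton graphs with full propagators and full Yukawa vertices, as in~\cite{skel}. The propagators are powers. Conformal invariance fixes the amputated vertex to be a multiple of
\[
\slashed x_{23}\slashed x_{31}\,\big(|x_{13}||x_{23}|\big)^{\Delta_\sigma-d-1}\,|x_{12}|^{2\Delta_q-\Delta_\sigma-d}.
\]
In momentum space this is a one-loop triangle, with two quark lines of index $(\Delta_\sigma+1)/2$ and a scalar line of index $\Delta_q-\Delta_\sigma/2$. We trade its Schwinger parameters $y_i$ for $\beta_1=y_2y_3/(y_1+y_2+y_3)$ and its cyclic images. With $h=\sum_i1/\beta_i$ and $\xi_i=1/(h\beta_i)\le1$, the vertex becomes
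\begin{equation}\label{vertex}
\mathcal V=g_V\,c\int\prod_{i=1}^3\frac{d\beta_i}{\beta_i}\,\xi_i^{e_i}\;h^{-c/2}
\bigg[\mu-\frac c2+\frac{(\sqrt{\beta_2}\,\slashed k_2)(\sqrt{\beta_1}\,\slashed k_1)}{\sqrt{\xi_1\xi_2}}\bigg]e^{-\sum_i\beta_ik_i^2}.
\end{equation}
Here $k_{1,2}$ flow along the quark line, $g_V^2=O(\epsilon)$, and
\[
c=2\Delta_q+\Delta_\sigma-d,\qquad e_{1,2}=\mu+\tfrac12-\Delta_q,\qquad e_3=\mu-\Delta_\sigma .
\]
The loop integral gives $\sum_i\beta_ik_i^2$ in place of $c/2$ in the bracket. The two are equivalent by homogeneity. At $c=0$ the expression~\eqref{vertex} reduces to a point vertex.

Subgraphs with four scalar legs are subtracted at a fixed non-exceptional point. We treat $\epsilon$, the index shift $\kappa_l$ of every line, and $c$ and $e_i-1$ at every vertex as independent regulators, denoted collectively by $\kappa$. A subtracted graph is holomorphic near $\kappa=0$, and its $\epsilon$ expansion follows by inserting the critical values $\kappa(\epsilon)$. For generic $\kappa$ it is a finite sum of unsubtracted skeleton graphs, with coefficients meromorphic in $\kappa$. The single quartic vertex does not contribute for $s>0$ and is omitted.

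The legs of a subgraph are the half-lines at its vertices that do not belong to it, external ones included. Our graphs have two properties.
\begin{itemize}
\item[(i)] A connected subgraph with at least one line has at least four legs. This is the skeleton condition, since subgraphs with one or three legs, all scalar, vanish.
\item[(ii)] A proper connected subgraph that carries both $p$ legs, or both $k$ legs, has at least five legs. Otherwise its two remaining legs would give a two-particle cut or a self-energy insertion on an external line.
\end{itemize}

Let $\alpha_l$ be the sum of the Schwinger parameter of the internal line $l$ and the adjacent $\beta$'s. From now on $\beta$ denotes only the parameters on external legs. Apart from an integral over the fractions into which each $\alpha_l$ is split, a graph is a finite sum of terms
\begin{equation}\label{param}
\int d\ln\alpha\,d\ln\beta\;\varrho\,\prod_l\alpha_l^{n_l}\,U^{-2}\,\mathcal N\,e^{-Ap^2-2Bw-Ck^2},\qquad w=p\cdot k .
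\end{equation}
Here $n_l=1$ for scalars, $n_l=\frac12$ for quarks, and $U$ is the first Symanzik polynomial. The numerator $\mathcal N$ is the Gaussian average of a product of factors $\sqrt{\alpha_l}\,\slashed k_l$, $\sqrt A\,\slashed p$ and $\sqrt C\,\slashed k$. In the network with resistances $\alpha,\beta$, the function $A$ is the resistance between the $p$ legs, $C$ is that between the $k$ legs, and $B$ is the transfer resistance. Thus $|B|\le\min(A,C)$.

We call a function of $\alpha,\beta$ a \emph{symbol of size $X$} if it and all its derivatives in $\ln\alpha,\ln\beta$ are $O(X)$. A product of powers of polynomials with positive coefficients is a symbol of the size of its modulus. The weight $\varrho$, which includes $U^\epsilon$, is such a product.

Let $\mathcal C$ be the open set of small $\kappa$ for which $\epsilon$, all $\kappa_l$ and all $c$ have positive real parts. For $\kappa\in\mathcal C$ and $\max_l\alpha_l\sim1$ there is a small $\theta>0$ such that
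\begin{equation}\label{weight}
|\varrho|\lesssim\prod_l\alpha_l^{2\theta}\prod_\beta\min(\beta^\theta,\beta^{-1/3}),
\end{equation}
with a constant that is integrable over the fractions. This follows from~\eqref{vertex}, because $1/h\le\min_i\beta_i\lesssim1$ and $\re e_i-\frac12>\frac13$.

\subsection{Continuation in spin}

Let $\langle f\rangle_s$ be the eigenvalue on $Y$ of averaging with $f(p^2,k^2,w)$ over the direction of $k$. The quark kernel is a tensor $K^{IJ}$, with $I$ on the $p$ side. Write
\[
K^{IJ}=f_1\delta^{IJ}+f_2k^Ip^J+\ldots,\qquad p_IK^{IJ}=f_3p^J+\ldots,\qquad K^{IJ}k_J=f_4k^I+\ldots,
\]
where the omitted terms are proportional to $p^I$ or $k^J$. After multiplication by $|p||k|$, the angular matrix elements are
\begin{equation}\label{angular}
\begin{aligned}
K_{LL}&=\langle pKk\rangle_s, & K_{LT}&=(s+d-2)\langle\partial_w^{-1}f_3\rangle_s,\\
K_{TL}&=s\langle\partial_w^{-1}f_4\rangle_s, & K_{TT}&=\langle wf_1-\mathcal Gf_2\rangle_s+(d-2)\langle\partial_w^{-1}(f_1+wf_2)\rangle_s,
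\end{aligned}
\end{equation}
with $\mathcal G=p^2k^2-w^2$. The off-diagonal entries follow by writing the tangential part as a gradient and using $\nabla^2Y=-s(s+d-2)Y$. For $K_{TT}$ it suffices to check two kinds of kernel, whose tangential parts span all possibilities. The kernel $f\delta^{IJ}$ preserves $V_-$, so it has $K_{TT}=K_{LL}+K_{LT}-K_{TL}$. The kernel $\nabla_p\nabla_kf$ has eigenvalue $-\langle\nabla^2f\rangle_s$ on $T$. A scalar pair enters these formulas in the same way as $L$.

Introduce $\tilde p=(p^2k-wp)/\sqrt{\mathcal G}$, $\tilde k=(k^2p-wk)/\sqrt{\mathcal G}$ and a unit vector $e_\perp$ orthogonal to $p$ and $k$. Then
\begin{equation}\label{helicity}
\begin{gathered}
wf_1-\mathcal Gf_2=-\tilde pK\tilde k,\qquad f_3=\frac{pK\tilde k}{\sqrt{\mathcal G}},\qquad f_4=\frac{\tilde pKk}{\sqrt{\mathcal G}},\\
f_1+wf_2=\frac{p^2k^2\,e_\perp Ke_\perp+w\,\tilde pK\tilde k}{\mathcal G}.
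\end{gathered}
\end{equation}

Each term in~\eqref{angular} has the form $\langle\partial_w^{-t}f\rangle_s$ with $t=0$ or $1$. The function $f$ has the representation~\eqref{param} with a polynomial numerator $\mathcal N=\sum_{m,n}\mathcal N_{mn}(w)(p^2)^m(k^2)^n$. Its contribution to $\mathcal K$ from a graph $H$ is
\[
\mathcal K_H=\int_0^\infty\frac{dk^2}{k^2}(k^2)^{b-s/2}\langle\partial_w^{-t}f\rangle_s\Big|_{p^2=1}.
\]
For general $p$ this integral scales as $|p|^{s-2a}$, with $a=s+\kappa_H-b$ and $\kappa_H$ linear in $\kappa$.

We exchange the integral over the overall Schwinger scale for an integral over $p^2$. This puts into $\varrho$ a smooth factor supported on $1\le\sum_l\alpha_l\le2$. Using
\[
\langle e^{-2Bw}\rangle_s=\Gamma(\mu)\sum_{j\ge0}\frac{(-B|p||k|)^{s+2j}}{j!\,\Gamma(s+\mu+j)},
\]
we obtain
\begin{align}
\mathcal K_H&=\Gamma(a)\Gamma(b)\int d\ln\alpha\,d\ln\beta\;\varrho\prod_l\alpha_l^{n_l}U^{-2}\sum_{m,n}\mathcal N_{mn}(-\tfrac12\partial_B)(-\partial_A)^m(-\partial_C)^n\,\Psi,\label{KH}\\
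\Psi&=\frac{\Gamma(\mu)}{\Gamma(s+\mu)}\,\frac{(-B)^s}{(-2B)^tA^aC^b}\;{}_2F_1(a,b;s+\mu;r^2),\qquad r^2=\frac{B^2}{AC}.
\end{align}
To continue in spin, we replace $(-B)^s$ by $|B|^s$ for even $s$ and by $-\sgn(B)|B|^s$ for odd $s$. The distributions
\begin{equation}\label{dist}
|B|^s,\qquad \sgn(B)|B|^s,\qquad \sgn(B)|B|^{s-1},\qquad s|B|^{s-1}
\end{equation}
are holomorphic for $\re s>-1$. Accordingly, we let $I_H$ denote the integral in~\eqref{KH}, multiplied by $s$ if $t=1$ and the spin is odd.

By the resolution theorem, $I_H$ is meromorphic in $(s,b,\kappa)$ with poles on hyperplanes. The key statement is
\begin{equation}\label{key}
\text{every polar hyperplane of $I_H$ through the origin involves only $\kappa$.}
\end{equation}

To prove it, we use a smooth cutoff to split $\Psi$ into an outer part with $r^2>\frac14$ and an inner part with $r^2<\frac12$. In the outer part $\frac14\le A/C\le4$. By the connection formula for ${}_2F_1$, this part has the form
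\[
B^{-t}(AC)^{-\kappa_H/2}\big[h_1+(1-r^2)^{\mu-\kappa_H}h_2\big].
\]
The functions $h_{1,2}$ are smooth in $r$ and $A/C$ and, for generic $\kappa$, entire in $s$ and $b$. The second term is absent for graphs with $r^2\equiv1$. The exponents of all factors that can vanish or blow up depend on $\kappa$ alone, and therefore so do the poles.

The inner part contains the zeros of $B$. These can be complicated, because $B$ has no definite sign for non-planar graphs. We control them by a Fourier transform in $B$.

\subsection{High-energy bound}

Let $\kappa\in\mathcal C$. We decompose the integration region smoothly into dyadic cells, on each of which every $\alpha_l$ and $\beta$ varies by a bounded factor. Let $\phi$ be a symbol of size one supported in a cell, and put $Q=|z|+(AC)^{-1/2}$. We claim that for real $z$, uniformly in the cell,
\begin{equation}\label{bound}
\bigg|\int d\ln\alpha\,d\ln\beta\;\phi\prod_l\alpha_l^{n_l}U^{-2}\,\mathcal N_{mn}(iz/2)\,e^{-izB}\bigg|
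\lesssim A^mC^n\,Q^{-t-1/8}\prod_l\alpha_l^{-\theta}.
\end{equation}
The right side is evaluated at a fixed point of the cell, where $A=\bar A$ and $C=\bar C$.

\paragraph{Kinematics.}
Write every momentum as $k^2=ik^+k^-+k_\perp^2$, with real $k^\pm$. Take external momenta without transverse components, such that
\[
p^+p^-=x_1/\bar A,\qquad k^+k^-=-x_2/\bar C,\qquad p^+k^-+p^-k^+=z,\qquad 1\le x_{1,2}\le2 .
\]
The opposite signs allow a solution for every $z$. We have $w=iz/2$ and $\mathcal G\sim Q^2$. With $P^\pm=\max(|p^\pm|,|k^\pm|)$ we also have $P^+P^-\gtrsim Q$.

We further require $|p^+\pm k^+|\gtrsim P^+$ and $|p^-\pm k^-|\gtrsim P^-$. These conditions fail only for $z$ close to $\pm(p^+p^-+k^+k^-)$. They remove two thin strips from the $(x_1,x_2)$ square and leave at least half of its area.

We first consider the full numerator, with quark indices contracted with $p$, $\tilde p$ or $|p|e_\perp$, and likewise on the $k$ side. The components of $\tilde p$ have the same moduli as those of $p$. We multiply $\phi$ by $e^{Ap^2+Ck^2}$, which is a symbol of size one. The factor $e^{-izB}$ is then completed to the exponential in~\eqref{param}.

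Next we undo the Gaussian integration over the $\pm$ components of the loop momenta. This uses up one factor $U^{-1}$ and restores $\exp(-i\sum_l\alpha_lk_l^+k_l^-)$. The resulting Fresnel integral is defined with a Gaussian damping factor, in which all bounds below are uniform.

The transverse contractions remain. Up to a constant, they are the entries of the orthogonal projector $\mathsf P=\sqrt\alpha Z(Z^{\mathsf T}\alpha Z)^{-1}Z^{\mathsf T}\sqrt\alpha$, where $Z$ is the cycle matrix of the graph. If $E_l$ projects on line $l$, then $\alpha_l\partial_{\alpha_l}\mathsf P=\frac12\{E_l,\mathsf P\}-\mathsf PE_l\mathsf P$. These entries are thus symbols of size one. Integration by parts in the $\alpha_l$ now gives decay faster than any power in each variable $\tau_l=\alpha_l|k_l^+k_l^-|$.

\paragraph{Numerators.}
Contracting with the polarization vectors closes the open quark lines into traces. The matrices $\gamma_\pm$ square to zero and anticommute with the transverse ones. Hence $k^+$ and $k^-$ alternate along every non-vanishing trace.

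We can therefore give each quark half-line a sign, with one $+$ and one $-$ at each Yukawa vertex. A line with an excess factor $k^\pm$ gets the signs $(\pm,\pm)$, and every other quark line gets opposite signs. Up to powers of $1+\tau_l$, an internal line, including its factor $\alpha_l^{n_l}$, is bounded by
\[
\alpha_l^{1/2}\,|k_l^+k_l^-|^{-1/2}
\]
times $|k_l^\pm|^{1/2}$ for each of its half-lines of sign $\pm$. An external quark pair gives only the half-line factors.

At a Yukawa vertex $v$, let $K_v^\pm$ be the largest of the three moduli $|k^\pm|$. Let $M_v$ be the largest $1/\alpha_l$ among its internal lines. By momentum conservation, at least two of the three lines have $|k^+|\ge K_v^+/2$, and at least two have $|k^-|\ge K_v^-/2$. One line satisfies both inequalities.

If this line is internal, then $K_v^+K_v^-\le4\tau_lM_v$. If it is external, then $K_v^+K_v^-\lesssim1/A$ or $1/C$, which is $\lesssim M_v$ because an effective conductance cannot exceed the total conductance at a terminal. Up to powers of $1+\tau_l$, the half-line factors at $v$ are thus bounded by
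\begin{equation}\label{vert}
(K_v^+K_v^-)^{1/2}\lesssim(K_v^+K_v^-M_v)^{1/4}.
\end{equation}
By momentum conservation and our kinematic restriction, $K_v^\pm$ is comparable to the maximum over the internal lines alone.

We bound the remaining decay by $\prod_l\tau_l^{-\theta_l}$. We take $\theta_l=\theta$ on all lines except the one with the largest $\alpha_l\sim1$, where $\theta_l>0$ is chosen so that $\sum_l\theta_l=\frac18$. The bound now factorizes as $W(\alpha)\,J^+J^-\prod_l\alpha_l^{-\theta}$, with
\begin{equation}
\begin{aligned}
W(\alpha)&=U^{-1}\prod_l\alpha_l^{1/2}\prod_vM_v^{1/4},\\
J^\pm&=\int\prod_{\text{loops}}dk^\pm\prod_l|k_l^\pm|^{-1/2-\theta_l}\prod_v(K_v^\pm)^{1/4}.
\end{aligned}
\end{equation}

\paragraph{Power counting.}
Order the arguments of $W$ as $y_1\le\ldots\le y_E$, and let $X_j$ be the subgraph formed by the first $j$ lines. A connected subgraph $X$ with $v_3$ Yukawa vertices and $v_4$ quartic vertices has $|X|-v_3-v_4+1$ loops and $3v_3+4v_4-2|X|$ legs. This gives
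\begin{equation}\label{W}
W(y)\sim\prod_{j<E}\Big(\frac{y_j}{y_{j+1}}\Big)^{\Omega(X_j)},\qquad
\Omega(X)=\sum_{\text{components}}\Big(\frac{\text{legs}}4-1\Big).
\end{equation}
By (i), $\Omega\ge0$, and so $W\lesssim1$.

Consider $J^+$, rescaled to $P^+=1$. The region $|k_l^+|\sim1/y_l$ has volume $\lesssim1/U(y)$, since the chords of any spanning tree can serve as loop momenta. Therefore
\[
J^+\lesssim\sum_yW(y)\prod_ly_l^{\theta_l},
\]
where the sum runs over the dyadic $y$ allowed by momentum conservation.

Suppose $|p^+|=1$. The case $|k^+|=1$ is the same. Let $X_{j_0}$ consist of the lines whose momentum exceeds a small fixed constant, so that $y_{j_0}\lesssim1$. The two $p$ legs lie in the same component of $X_{j_0}$. Otherwise one of the momenta $p^+$ or $p^+\pm k^+$, which are of order one, would have to leave a component through lines of small momentum. By (ii), $\Omega(X_j)\ge\frac14$ for $j_0\le j<E$.

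With $\Theta_j=\theta_1+\ldots+\theta_j$, the summand is at most a constant times
\[
y_{j_0}^{1/8}\prod_{j<j_0}\Big(\frac{y_j}{y_{j+1}}\Big)^{\Theta_j}\prod_{j_0\le j<E}\Big(\frac{y_j}{y_{j+1}}\Big)^{\Theta_j+1/4-1/8}.
\]
All exponents are positive, so the sum converges. Restoring the scale gives $J^\pm\lesssim(P^\pm)^{-1/8}$.

Every contracted amplitude is thus $\lesssim Q^{-1/8}\prod_l\alpha_l^{-\theta}$. By~\eqref{helicity}, the functions with $t=1$ gain a further factor $1/Q$. Finally, the integral with the numerator of $f$ is a polynomial of fixed degree in $x_1,x_2$. A bound for it on half of the square bounds each of its coefficients. This proves~\eqref{bound}.

\subsection{Removal of the regulators}

Write $(-\partial_A)^m(-\partial_C)^n$ of the inner part of $\Psi$ as $\int dz\,e^{-izB}\psi(z;A,C)$. As a function of $r$, it is one of the distributions~\eqref{dist} times a smooth function of compact support. Hence $\psi$ is a symbol of size $|A^{-a-m}C^{-b-n}|\,Q^{t-1-\re s}$.

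We apply~\eqref{weight} and~\eqref{bound} and integrate over $z$. For $\re s>-\frac18$, a cell contributes at most a constant times
\[
A^{1/16+\re(s/2-a)}\,C^{1/16+\re(s/2-b)}\prod_l\alpha_l^\theta\prod_\beta\min(\beta^\theta,\beta^{-1/3}).
\]
Since $A,C\lesssim1+\sum\beta$, the sum over cells converges locally uniformly in the convex domain
\begin{equation}\label{domain}
\re s>-\tfrac18,\qquad |\re(a-s/2)|<\tfrac1{16},\qquad |\re(b-s/2)|<\tfrac1{16},\qquad\kappa\in\mathcal C .
\end{equation}
For large $\re s$ in this domain the parametric integral converges absolutely. Indeed, its integrand is $\lesssim|\varrho A^{s/2-a}C^{s/2-b}|W^2$, and $W\lesssim\min(A,C)^{1/4}$ by~\eqref{W} and (ii). The sum over cells is therefore the analytic continuation of the inner part, which has no poles in~\eqref{domain}.

A hyperplane through the origin that involves $s$ or $b$ always meets~\eqref{domain}. To see this, take $\kappa\in\mathcal C$ very small and solve its equation for $s$ or $b$. Such a hyperplane cannot be polar, and~\eqref{key} follows.

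It remains to transfer identities from integer to complex spin. Use Euler's integral for ${}_2F_1$, with integration variable $x$. Apart from polynomially bounded prefactors, the spin then enters~\eqref{KH} only through $X^s$, where
\[
X=\frac{x|B|}{C}\ \text{ at fixed }a,\qquad X^2=\frac{x(1-x)r^2}{1-xr^2}\ \text{ at fixed }b-\frac s2 .
\]
The case of fixed $b$ is symmetric to the first. In all cases $0\le X\le1$. After resolution, continuation in the other parameters requires only finitely many derivatives of $X^s$. All Laurent coefficients are therefore polynomially bounded for large $\re s$, and Carlson's theorem applies. It has three consequences.

First, a subtracted graph has no poles in $\kappa$ near $\kappa=0$ for large integer $s$. These poles therefore cancel for all $s$.

Second, the poles of $\Gamma(a)$ and $\Gamma(b)$ at zero are absent from the $V_+$ row and the $V_+$ column, respectively. For integer $s$ this holds because the integrand of~\eqref{param} is entire in $p$ and $k$, so its $V_+$ projection starts at degree $s+1$ rather than $s-1$. In the other rows and columns these poles are removed by $D_a$ and $D_b$. Here the differential operator supplies each unsubtracted graph with its own factor $a$, while $b$ is common to all of them.

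Third, $\chi$ is even in $\nu$. The critical kernel is homogeneous and symmetric under exchange of its two sides. For integer $s$, $\mathcal K(-\nu,s)$ is thus the transpose of $\mathcal K(\nu,s)$, up to a diagonal change of the basis $(\sigma,L,T)$. The product $\det(D_aD_b)$ is even as well.

Together with~\eqref{key}, the first two facts show that the contribution of each subtracted graph to $R$ is holomorphic at $s=b=\kappa=0$, apart from the factor $1/s$ for odd spin and $t=1$. We may now substitute $\kappa=\kappa(\epsilon)$ and expand. The result is
\begin{equation}\label{chireg}
\chi(\nu,s)\ \text{is even in $\nu$ and regular at }\nu=s=0
\end{equation}
in the $\varphi^4$ model and in the even-spin sectors of the GNY model.

\section{$O(N)$-symmetric $\varphi^4$ model}\label{sec:phi4}

Here $\chi=ab-R$, and only $t=0$ occurs. Thus~\eqref{chireg} holds for both spin parities, and
\[
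-4\chi=\nu^2-s^2+\sum_{\ell\ge1}\epsilon^\ell\chi_\ell(\nu,s).
\]
We factorize this series as $(1+\sum_\ell\epsilon^\ell u_\ell)P$, with $P=\nu^2-s^2+\sum_\ell\epsilon^\ell P_\ell$ and $P_\ell$ of degree at most one in $\nu$. At order $\ell$ this requires
\begin{equation}\label{division}
\chi_\ell-\sum_{0<j<\ell}u_jP_{\ell-j}=u_\ell\,(\nu^2-s^2)+P_\ell .
\end{equation}
Weierstrass division solves this equation with $u_\ell$ and $P_\ell$ holomorphic at the origin.

For $s\neq0$, equation~\eqref{chi} has a unique formal root $\nu(s)=s+O(\epsilon)$. Its coefficients are polynomials in $1/s$ and in the Taylor coefficients of the $\chi_\ell$ at $\nu=s$. They are meromorphic in $s$ and polynomially bounded at large $\re s$, so they give the usual continuation of the anomalous dimension. Since $\chi$ is even, $-\nu(s)$ is also a root. Hence $P=\nu^2-\nu^2(s)$, and $\delta m^2$ is regular.

We turn to the local operator. For even parity and $t=0$, the factor $|B|^s$ becomes $1$ at $s=0$. So $R(\nu,0)$ is the ordinary Mellin transform of the angular average of $\mathcal D_p\mathcal D_kK$, where $\mathcal D_p=-p^2\partial/\partial p^2$.

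Let $F(p)$ now be the amputated connected four-point function with two large momenta $\pm p+q/2$ and two fixed generic ones, averaged over $\hat p$. It obeys~\eqref{BS} at momentum transfer $q$, with $F_0$ equal to the kernel. By the operator product expansion, $F$ is a nonzero multiple of $|p|^{d-\Delta_{\varphi^2}-2\Delta_\varphi}$ up to power corrections. This is the power $(p^2)^{-a}$ with $s=0$ and $\nu=\mu-\Delta_{\varphi^2}$.

Apply $\mathcal D_p$ to the equation. This removes the constant part of $K$ and makes the integral converge at large $k$. By (ii) and Euclidean power counting, $K$ tends to the finite limit $K(p,0)$ for $q,k\ll p$, again up to power corrections. Three contributions are therefore multiples of $\mathcal D_pK(p,0)\propto(p^2)^{-a-b}$: the term $F_0$, the region $|k|<1$, and the deviation of $GF$ from its asymptotic form at $|k|>1$. The asymptotic form itself gives
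\[
\int_1^\infty\frac{dk^2}{k^2}(k^2)^b\langle\mathcal D_pK\rangle_0
=\frac1b\Big[R(\nu,0)(p^2)^{-a}-\mathcal D_pK(p,0)\Big]+\text{power corrections}.
\]
The exponent $2b=2\Delta_\varphi-\Delta_{\varphi^2}$ is nonzero already at order $\epsilon$. The two powers of $p$ are thus linearly independent, and the coefficient of $(p^2)^{-a}$ gives $a=R/b$. Hence $\chi(\mu-\Delta_{\varphi^2},0)=0$, which completes (A).

As a check, take the interaction $\lambda(\varphi^2)^2/4!$ and put $u=\lambda/(4\pi)^2$. The one-loop bubble has $r^2=1$, and Gauss's sum gives, in the singlet channel,
\[
R=\frac{(N+2)u^2}{6(1+a)(1+b)},\qquad \gamma(s)-2\gamma_\varphi=-\frac{(N+2)u^2}{3s(s+1)},\qquad\delta m^2(0)=-\frac23(N+2)u^2 .
\]
These agree with~\cite{MMS1}.

The relation between $\epsilon$ and the critical coupling is an invertible series. As explained in~\cite{MMS2}, (A) therefore also holds at arbitrary coupling in the $\overline{\text{MS}}$ scheme. In particular, it justifies the five-loop pole predictions of~\cite{CH,MMS1}.

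\section{Gross-Neveu-Yukawa and Gross-Neveu models}

\subsection{The $\epsilon$ expansion}

For even non-singlet spins $\chi=-a_qb_q+O(\epsilon)$, and the argument based on~\eqref{division} applies unchanged.

In the singlet sector $\chi$ starts with $-(\nu^2-s^2)^2/16$. Division by this polynomial gives a monic quartic $P$ whose coefficients are regular at $s=0$. With $n=N\operatorname{tr}\mathbf 1$, the one-loop mixing matrix is~\cite{GKS,CS}
\begin{equation}\label{oneloop}
\hat\gamma=\frac{2\epsilon}{n+6}\begin{pmatrix}1-\frac{2}{s(s+1)}&-2n\\[2pt]-\frac2{s(s+1)}&n\end{pmatrix}.
\end{equation}
Its eigenvalues are distinct for $s>0$. The two singlet trajectories and their shadows therefore exhaust the roots, and
\begin{equation}\label{quartic}
P(\nu,s)=\big(\nu^2-\nu_1^2(s)\big)\big(\nu^2-\nu_2^2(s)\big)
\end{equation}
is regular at $s=0$.

It follows that the sum and the product of the two functions $\delta m_i^2/\epsilon$ are regular. By~\eqref{oneloop}, the values of these two functions at $\epsilon=s=0$ are $-8/(n+6)$ and $0$. The discriminant is nonzero there, so each $\delta m_i^2$ is regular separately.

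At $s=0$ we have $V_+\propto L$. By~\eqref{angular}, the entries that map $\sigma$ or $L$ to $T$ carry a factor $s$. The matrix in~\eqref{chi} thus becomes block triangular. One block acts on $(\sigma,L)$, involves only $t=0$, and equals the ordinary spin-zero kernel.

We apply the argument of section~\ref{sec:phi4} to this block, taking two scalars as the legs of fixed momentum. The $L$ component needs no derivative and produces no boundary term, since its row and column have no poles at $a=0$ or $b=0$. Also, $2\Delta_\sigma-\Delta_{\sigma^2}=-\lambda/(4\pi)^2+O(\epsilon^2)$ is nonzero. We obtain
\begin{equation}\label{sigma2}
P(\Delta_{\sigma^2}-\mu,0)=0,
\end{equation}
which completes (B).

For odd spins the terms with $t=1$ contain $|B|^{s-1}$, which has a simple pole at $s=0$ with residue $2\delta(B)$. This is a wrong-signature fixed pole of the Gribov-Pomeranchuk type~\cite{GP}. A horizontal trajectory at $s=0$ in this model is discussed in~\cite{CS}.

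By~\eqref{angular} the pole occurs only in the $T$ column, and hence only in the $V_-$ column. It is absent from the tree graph, where $|B|=\alpha\neq0$. All other graphs are $O(\epsilon^2)$. A determinant is linear in each column, so
\begin{equation}
\chi=\chi'+\frac{\epsilon^2}{s}\chi''
\end{equation}
with $\chi'$ and $\chi''$ regular. We perform the division~\eqref{division} with $\zeta=\epsilon^2/s$ as a second expansion parameter. Then $\nu^2(s)$ is a power series in $\epsilon$ and $\zeta$ with coefficients holomorphic at $s=0$. This proves (C).

Statement (C) can be tested on the three-loop non-singlet result, eq.~(3.11) of~\cite{CS}. There $u=g^2/(4\pi)^2$ and $\epsilon=(2N+3)u+\ldots$, and one finds
\begin{align*}
\gamma_{\rm odd}-\gamma_{\rm even}&=u^2\Big(\frac4{s^2}-\frac{12}s+O(1)\Big)+u^3\Big(\frac8{s^4}+\frac{8N-24}{s^3}+O(s^{-2})\Big)+\ldots,\\
s-\epsilon+\gamma&=s-u\Big(\frac2s+2N+O(s)\Big)+\ldots
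\end{align*}
To this order, the product of the two lines is $\frac12(\delta m^2_{\rm odd}-\delta m^2_{\rm even})$. It has the simple pole $4u^2/s$ at two loops, and its triple and double poles cancel at three loops, as required.

\subsection{The $1/N$ expansion}

In the GN model the roots of~\eqref{quartic} are $\pm\nu_q$ and $\pm\nu_\sigma$, where $\nu_q=s-\epsilon+\gamma_q$ and $\nu_\sigma=s+\epsilon+\gamma_\sigma$. Let $f(s,\epsilon)$ be the term of a given order in $1/n$ in one of the coefficients of $P$. It is built from finitely many analytically regularized massless graphs. By the resolution theorem, it is meromorphic with poles on a locally finite family of lines. Near the origin we can write $f=h/\Lambda$, with $h$ holomorphic and $\Lambda$ a product of linear forms.

By critical equivalence and the regularity of~\eqref{quartic}, $f$ expands in non-negative powers of $\epsilon$ with coefficients holomorphic at $s=0$. So $h=\Lambda f$ is an identity between formal power series in $s$ and $\epsilon$. Hence $h$ vanishes on each line of $\Lambda=0$ at least to the multiplicity of that line, and $f$ is holomorphic at the origin.

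In particular, the lines $s=0$ and $s=\pm\epsilon$ are not polar. The remaining polar lines cross them at isolated values of $\epsilon$. Excluding these values at all orders in $1/n$ removes a countable set of dimensions.

Fix any other $0<\epsilon<1$. At $s=0$ and $n=\infty$ we have $P=(\nu-\epsilon)^2(\nu+\epsilon)^2$. The two factors are coprime, so the factorization extends order by order in $1/n$ with regular coefficients. The factor near $\nu=\epsilon$ has the roots $\nu_\sigma$ and $-\nu_q$. In terms of $y=\nu-\epsilon=\Delta-2$ it reads
\begin{equation}
(y-s-\gamma_\sigma)(y+s+\gamma_q)=y^2+2\omega_1y-s^2-\omega_2 .
\end{equation}
Thus $\omega_1$ and $\omega_2$ are regular. By~\eqref{sigma2}, $y=\gamma_{\sigma^2}$ is a root at $s=0$, which is~\eqref{sumrule}. This proves (D).

The formula of~\cite{MMS2},
\begin{equation}
\gamma_{q,\sigma}(s)=\pm\omega_1-s+\sqrt{s^2+\omega_2+\omega_1^2},
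\end{equation}
therefore sums all poles at $s=0$ in every order of $1/N$. The same factorization argument shows that $\nu_q^2$ is regular at $s=\epsilon$, and $\nu_\sigma^2$ at $s=-\epsilon$.

As a check, the leading-order values~\cite{GKS,MMS1}, in units of $\eta_1/n$ with $\eta_1$ the leading quark exponent, are
\[
\gamma_q(0)=\frac{2(2\mu-1)(\mu-1)}{2-\mu},\qquad\gamma_\sigma(0)=\frac{4(\mu-1)}{2-\mu},\qquad\gamma_{\sigma^2}=2(2\mu-1).
\]
Equation~\eqref{sumrule} then fixes the common residue of $\gamma_q$ and $\gamma_\sigma$ at order $1/n^2$ to be
\[
\frac12\big(\gamma_{\sigma^2}-\gamma_\sigma(0)\big)\big(\gamma_{\sigma^2}+\gamma_q(0)\big)=-\frac{\eta_1^2}{n^2}\,\frac{2\mu(2\mu-1)(2\mu-3)}{(\mu-2)^2}.
\]
This is the residue extracted in~\cite{MMS2} from the direct calculation of $\gamma_q$.

\section{Summary}

We have derived the small-spin resummation to all orders in the $\varphi^4$ model, in the even-spin sectors of the GNY model, and in the GN model in generic dimension. The bound~\eqref{bound} shows that, near $s=0$, the kernel in these cases has only the poles that belong to the twist-two trajectories and their shadows. For quarks of odd spin it has one more simple pole.

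The constraints can now be used at any loop order without a further hypothesis. By~\eqref{dm}, $\gamma=(\delta m^2+2\epsilon\gamma-\gamma^2)/2s$. In cases (A) and (B), lower orders therefore fix all poles of $\gamma^{(\ell)}$ at $s=0$ except the simple one. On the trajectories through $\varphi^2$ and $\sigma^2$, the dimension of the local operator fixes that pole too. In case (C), lower orders fix all poles of order greater than $\lfloor\ell/2\rfloor+1$.

The results concern formal series and say nothing about convergence. We have not determined whether $d=3$ is among the dimensions excluded in (D). The proof also does not cover gauge theories. It uses the alternation of $k^+$ and $k^-$ across a Yukawa vertex, which fails for a vector coupling. The all-order question in planar QCD is left open.

\end{document}
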